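\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{pro}{Proposition}
\newtheorem{corr}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\begin{document}

\title{\textbf{Structural Interventions in Networks: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun, Zhao, and Zhou show that changing the links among a group of players has the same equilibrium effect as an explicit change in the characteristics of that group. We prove their theorem with one matrix multiplication, which recovers the old equilibrium from the new one. The resulting identity gives their formula and also shows that the inverse in that formula exists, a point their proof takes for granted. It needs no auxiliary lemma, determinant, series, or inversion formula. As applications, we evaluate link reallocations and single links.
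\end{abstract}

\section{Introduction}

When a planner adds or cuts a few social ties, the players concerned adjust their efforts, their neighbors respond, and the responses feed back. How can the final outcome be read from the network as it stood beforehand? Sun, Zhao, and Zhou (2021; SZZ hereafter) answer this question for the game of Ballester, Calv\'o-Armengol, and Zenou (2006). Their main theorem replaces any change in the links within a set $S$ by a change in the characteristics of $S$, computed by inverting a single $|S|\times|S|$ matrix.\footnote{This is their Proposition 1, together with the equivalence in their Lemma 2. Our numbering of their results, and our comments on their proofs, refer to the arXiv version.}

In this paper, we prove that theorem at full strength by running the intervention backward. The new equilibrium depends nonlinearly on the change in links. The map that recovers the old equilibrium from the new one, however, is affine in that change and can be written down at once. This map is onto, and its output on $S$ depends only on its input on $S$. It can therefore be inverted on $S$ alone, and doing so gives the theorem.

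For applications, we first replace SZZ's convexity bound on the effect of a link reallocation by an exact identity. We then derive their link and bridge indices and show that the denominators of these indices are positive.

Our paper is closest to the literature on updating a matrix inverse, because the theorem is an instance of the formula of Woodbury (1950); see Hager (1989) for a survey. The standard proofs are of three kinds. The first introduces an auxiliary unknown and eliminates it. SZZ proceed in this way, with the equivalent change in characteristics as the unknown. The second, given by Henderson and Searle (1981), combines the identities $(I+P)^{-1}=I-P(I+P)^{-1}$ and $(I+PQ)^{-1}P=P(I+QP)^{-1}$. The third multiplies out a proposed inverse. Each calculation presupposes that the small matrix is invertible. Here that is not a hypothesis, so a complete proof needs a second argument, such as $\det(I+PQ)=\det(I+QP)$ or the construction of a null vector. Our proof dispenses with this second calculation.

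The identity we use is not new. It is a form of the classical resolvent identity, and at the new equilibrium it is a rearrangement of SZZ's fixed-point equation. It also appears as Lemma 4.2 of Boldi, D'Ascenzo, Furia, and Vigna (2026). Our contribution is to read it at \emph{every} action profile, so that it does both jobs. Since the earlier proofs are short, the saving is modest. It lies in the organization of the argument, and we claim no new linear algebra.

Other work treats changes in links by different means. Harkins (2020) develops comparative statics for general changes in the network and shows that aggregate activity is convex in the link weights. Arrigo, Bertaccini, and Filippo (2024) count the walks lost when nodes or links are removed.

\section{Interventions in networks: Theory}

\subsection{Setup}

\textsc{Baseline game}~ The players are $N=\{1,\dots,n\}$. The network $G=(g_{ij})$ is a symmetric zero-one matrix with zero diagonal. Player $i$ picks $a_i\ge0$ and receives
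\[
u_i(\mathbf a)=\theta_ia_i-\tfrac12a_i^2+\delta\sum_{k}g_{ik}a_ia_k ,
\]
where $\theta_i$ is her characteristic and $\delta>0$. Write $\lambda_{\max}(G)$ for the spectral radius. When $\delta\lambda_{\max}(G)<1$, the Katz-Bonacich centralities are
\[
\mathbf b(G,\boldsymbol\theta)=(I-\delta G)^{-1}\boldsymbol\theta,
\qquad \mathbf b(G)=\mathbf b(G,\mathbf 1).
\]
Like SZZ, we start from the result of Ballester et al.\ (2006) that $\mathbf b(G,\boldsymbol\theta)$ is the unique Nash equilibrium. This holds whenever $\mathbf b(G,\boldsymbol\theta)\ge\mathbf 0$, even if some $\theta_i$ are negative.\footnote{Here is the standard argument. Equilibria are the fixed points of $\mathbf a\mapsto\max\{\mathbf 0,\boldsymbol\theta+\delta G\mathbf a\}$, and $\mathbf b=\mathbf b(G,\boldsymbol\theta)\geq\mathbf 0$ is one. Any fixed point $\mathbf a$ satisfies $|\mathbf a-\mathbf b|\le\delta G|\mathbf a-\mathbf b|$ entrywise. Iterating gives $|\mathbf a-\mathbf b|\le(\delta G)^k|\mathbf a-\mathbf b|\to\mathbf 0$.}

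\medskip
\noindent\textsc{Interventions}~ A \emph{characteristic intervention} changes $\boldsymbol\theta$ and keeps $G$. A \emph{structural intervention} keeps $\boldsymbol\theta$ and replaces $G$ by another network $\hat G=G+C$. Let $S$ be the set of players who gain or lose a link, so that $C$ vanishes outside $S\times S$.

\medskip
\noindent\textsc{Assumptions}~ As in SZZ, $\delta\lambda_{\max}(G)<1$ and $\delta\lambda_{\max}(\hat G)<1$, so $I-\delta G$ and $I-\delta\hat G$ are positive definite. Also as in SZZ, the equilibria before and after the intervention are
\[
\mathbf x^*=\mathbf b(G,\boldsymbol\theta),\qquad
\hat{\mathbf x}^*=\mathbf b(\hat G,\boldsymbol\theta).
\]
That is, both vectors are nonnegative, which is automatic if $\boldsymbol\theta\ge\mathbf 0$.

\medskip
\noindent\textsc{Notation}~ Let $M=(m_{ij})=(I-\delta G)^{-1}$. Subscripts that are sets select rows and columns, and a prime denotes the transpose. The change in the equilibrium is $\Delta\mathbf x^*=\hat{\mathbf x}^*-\mathbf x^*$, and the change in aggregate action is $\Delta x^*=\mathbf 1'\Delta\mathbf x^*$.

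\subsection{Effects of a structural intervention}

Parts (i) and (ii) below are SZZ's Proposition 1, and part (iii) is their Lemma 2.

\begin{pro}[Sun, Zhao, and Zhou]\label{main}
The matrix $K=I-\delta M_{SS}C_{SS}$ is invertible. Let
\[
\Delta\boldsymbol\theta^*_S=\delta C_{SS}K^{-1}\mathbf b_S(G,\boldsymbol\theta),
\]
and extend this vector by zeros to $\Delta\boldsymbol\theta^*\in\mathbb R^n$. Then
\begin{enumerate}
\item[(i)] $\Delta\mathbf x^*_A=M_{AS}\,\Delta\boldsymbol\theta^*_S$ for every $A\subseteq N$;
\item[(ii)] $\Delta x^*=\mathbf b_S'(G)\,\Delta\boldsymbol\theta^*_S$;
\item[(iii)] $\hat{\mathbf x}^*=\mathbf b(G,\boldsymbol\theta+\Delta\boldsymbol\theta^*)$, so the interventions $C$ and $\Delta\boldsymbol\theta^*$ lead to the same equilibrium.
\end{enumerate}
\end{pro}

The proof is in the Appendix. To see the idea, suppose that we observe a profile $\mathbf y$ in the new network. It reveals the characteristics, namely $(I-\delta\hat G)\mathbf y$. In the old network, players with these characteristics would have chosen $M(I-\delta\hat G)\mathbf y=\mathbf y-\delta MC\mathbf y$. On $S$, this profile is $K\mathbf y_S$. Thus $K$ is the matrix that undoes the intervention on $S$. Every old profile comes from some new profile, so $K$ is onto.

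The following example illustrates the formula and shows why two tempting shortcuts do not give the full result.

\begin{ex}
Let $G$ be a triangle, with $\delta=2/5$ and $\boldsymbol\theta=\mathbf 1$. Then $m_{ii}=15/7$, $m_{ij}=10/7$ for $i\ne j$, and $\mathbf x^*=(5,5,5)'$.
\begin{enumerate}
\item[(i)] Cut the link between players 1 and 2. Then
\[
K=\frac17\begin{bmatrix}11&6\\6&11\end{bmatrix},\qquad
\Delta\boldsymbol\theta^*_S=-\frac{14}{17}\begin{bmatrix}1\\1\end{bmatrix},\qquad
\Delta x^*=-\frac{140}{17}.
\]
The matrix $\delta M_{SS}C_{SS}$ has the eigenvalue $-10/7$. Hence $K^{-1}$ cannot be obtained by summing successive rounds of feedback, because $\sum_k(\delta M_{SS}C_{SS})^k$ diverges.
\item[(ii)] Instead, cut both links of player 3. Then $S=N$ and $\Delta\boldsymbol\theta^*=-(2/5,\,2/5,\,4/3)'$. Here $C_{SS}$ has rank two, so the common form of Woodbury's formula that contains $C_{SS}^{-1}$ does not apply.
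\end{enumerate}
\end{ex}

\section{The value of links}

In this section $\boldsymbol\theta=\mathbf 1$, and we write $\mathbf b=\mathbf b(G)$.

\subsection{Reallocating links}

SZZ's Corollary 1 rests on the bound $\Delta x^*\ge\delta\mathbf b'C\mathbf b$. They obtain it by proving a convexity lemma and differentiating a matrix inverse. Substituting the old equilibrium into the new game gives the bound directly, with its exact remainder.

\begin{corr}\label{realloc}
For every structural intervention $C$,
\[
\Delta x^*=\delta\,\mathbf b'C\mathbf b+(\Delta\mathbf x^*)'(I-\delta\hat G)\,\Delta\mathbf x^* .
\]
Hence $\Delta x^*\ge\delta\,\mathbf b'C\mathbf b$, with equality if and only if $C\mathbf b=\mathbf 0$.
\end{corr}

In particular, an intervention with $\mathbf b'C\mathbf b\ge0$ either strictly raises aggregate action or changes no player's action.

\subsection{Single links and bridges}

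\begin{corr}\label{link}
Let $t=\delta$ if the link between $i$ and $j$ is added, and $t=-\delta$ if it is cut. Then
\[
\Delta x^*=t\,\frac{2(1-tm_{ij})b_ib_j+t\,(m_{jj}b_i^2+m_{ii}b_j^2)}{(1-tm_{ij})^2-\delta^2m_{ii}m_{jj}},
\]
and the denominator is positive.
\end{corr}

The two signs give the two formulas in SZZ's Lemma 4; they credit the one for a cut link to Ballester, Calv\'o-Armengol, and Zenou (2010). If $i$ and $j$ lie in different components, then $m_{ij}=0$ and the fraction is SZZ's bridge index. Their comparisons of bridges rely on its denominator being positive.

\section{Extensions and concluding remarks}

\subsection{Other networks and hybrid interventions}

As a statement about centralities, Proposition \ref{main} holds for any real $\delta$, $\boldsymbol\theta$, $G$, and $\hat G$ such that $I-\delta G$ and $I-\delta\hat G$ are invertible and $\hat G-G$ vanishes outside $S\times S$. Links may thus be weighted, directed, or negative. The proof uses symmetry only in part (ii), where $\mathbf b(G)$ must then be replaced by $\mathbf b(G')$. If the characteristics also change to $\hat{\boldsymbol\theta}$, applying part (iii) at $\hat{\boldsymbol\theta}$ gives SZZ's formula for hybrid interventions.

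\subsection{Concluding remarks}

We have derived the equivalence between the two kinds of intervention from the map that undoes a change in links. The same map shows that the invertibility of $I-\delta\hat G$ is exactly what is needed for $K^{-1}$ to exist. Indeed, if $K$ is invertible and $(I-\delta\hat G)\mathbf y=\mathbf 0$, then identity \eqref{key} below gives first $\mathbf y_S=\mathbf 0$ and then $\mathbf y=\mathbf 0$.

\appendix
\bigskip
\begin{center}\textbf{\Large Appendix}\end{center}

\section{Proofs}

\noindent\textbf{Proof of Proposition \ref{main}:} Since $I-\delta\hat G=M^{-1}-\delta C$ and $C$ vanishes outside $S\times S$,
\begin{equation}\label{key}
M(I-\delta\hat G)\,\mathbf y=\mathbf y-\delta M_{NS}C_{SS}\,\mathbf y_S
\qquad\text{for all }\mathbf y\in\mathbb R^n .
\end{equation}
The left side takes every value in $\mathbb R^n$, because $M(I-\delta\hat G)$ is invertible. The rows of the right side indexed by $S$ are $K\mathbf y_S$. So the square matrix $K$ is onto, and hence invertible.

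At $\mathbf y=\hat{\mathbf x}^*$, the left side is $M\boldsymbol\theta=\mathbf x^*$. Thus $\hat{\mathbf x}^*_S=K^{-1}\mathbf x^*_S$, and \eqref{key} reads $\Delta\mathbf x^*=M_{NS}\Delta\boldsymbol\theta^*_S$. This is (i). Summing the rows gives (ii), since $\mathbf 1'M=\mathbf b'(G)$ by symmetry. Adding $\mathbf x^*=M\boldsymbol\theta$ to both sides gives (iii). \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Corollary \ref{realloc}:} Let $H=I-\delta\hat G$ and $\mathbf d=\Delta\mathbf x^*$. From $H\hat{\mathbf x}^*=\mathbf 1$ and $H\mathbf b=\mathbf 1-\delta C\mathbf b$, we get $H\mathbf d=\delta C\mathbf b$. Since $H$ is symmetric and $\hat{\mathbf x}^*=\mathbf b+\mathbf d$,
\[
\mathbf 1'\mathbf d=(\mathbf b+\mathbf d)'H\mathbf d=\delta\,\mathbf b'C\mathbf b+\mathbf d'H\mathbf d .
\]
As $H$ is positive definite, the last term is nonnegative. It vanishes exactly when $\mathbf d=\mathbf 0$, that is, when $C\mathbf b=\mathbf 0$. \hfill$\Box$

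\bigskip
\noindent\textbf{Proof of Corollary \ref{link}:} Here $S=\{i,j\}$ and
\[
\delta C_{SS}=\begin{bmatrix}0&t\\t&0\end{bmatrix},\qquad
K=\begin{bmatrix}1-tm_{ij}&-tm_{ii}\\-tm_{jj}&1-tm_{ij}\end{bmatrix}.
\]
The denominator in the statement is $\det K$, and
\[
\Delta\boldsymbol\theta^*_S=\frac{t}{\det K}
\begin{bmatrix}tm_{jj}b_i+(1-tm_{ij})b_j\\(1-tm_{ij})b_i+tm_{ii}b_j\end{bmatrix}.
\]
Multiplying by $(b_i,b_j)$ gives the formula, by Proposition \ref{main}(ii).

For the sign, let $\hat M=(I-\delta\hat G)^{-1}$. Letting $\mathbf y$ in \eqref{key} run over the columns of $\hat M$ indexed by $S$ gives $M_{SS}=K\hat M_{SS}$. Both $M_{SS}$ and $\hat M_{SS}$ are principal submatrices of positive definite matrices, so $\det K=\det M_{SS}/\det\hat M_{SS}>0$. \hfill$\Box$

\end{document}
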